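\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\cP{\mathcal P}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\CAT{\mathrm{CAT}(0)}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Relatively geometric actions and the maximum principle]{Relatively geometric actions on $\CAT$ cube complexes and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
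We give a short, elementary proof of the theorem of Bregman--Groves--Zhu that a non-uniform lattice in $\PU(n,1)$, $n\geq 2$, has no relatively geometric action on a $\CAT$ cube complex. A half-space of the complex would yield a pluriharmonic function on the ball with boundary values $0$ and $1$ on two open subsets of the sphere, and the maximum principle on complex slices rules this out. The same construction proves their theorem on relatively hyperbolic K\"ahler groups, without assuming that the peripheral subgroups are residually finite.
\end{abstract}

\maketitle

\section{Introduction}

Proper cocompact actions on $\CAT$ cube complexes are a basic tool in the study of hyperbolic groups, most notably through Agol's theorem \cite{Agol}. For a relatively hyperbolic pair $(\Gamma,\cP)$, Einstein--Groves \cite{EG1} introduced \emph{relatively geometric} actions, in which the peripheral subgroups have fixed points. They showed that non-uniform lattices in $\SO(3,1)$ have such actions.

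Complex hyperbolic lattices behave differently. The following theorem is due to Delzant--Gromov \cite{DG} for uniform lattices, where $\cP=\emptyset$. For non-uniform lattices it is the main result of Bregman--Groves--Zhu \cite[Theorem 1.1]{BGZ}.

\begin{theorem}\label{thm:lattice}
Let $n\geq 2$, let $\Gamma$ be a lattice in $\PU(n,1)$, and let $\cP$ represent the conjugacy classes of its cusp subgroups. Then no action of $(\Gamma,\cP)$ on a $\CAT$ cube complex is relatively geometric.
\end{theorem}

The proof in \cite{BGZ} uses Dehn filling to pass to the fundamental group of a smooth toroidal compactification. It then obtains a virtual splitting from the results of \cite{EG2}, which rest on further Dehn fillings and Agol's theorem, and it ends with the theorem of Gromov--Schoen \cite{GS} on harmonic maps to trees.

Our proof uses none of these results. We show that the two sides of a suitable hyperplane give two subsets of the unit ball of $\C^n$, each of which stays away from an open subset of the sphere. Solving a Dirichlet problem modulo the stabilizer of one side gives a pluriharmonic function with boundary values $0$ on one of these open sets and $1$ on the other. For $n\geq2$ the maximum principle forbids this. The inputs are thin triangles, the basic properties of hyperplanes and of cusps, Selberg's lemma, the Dirichlet problem on compact domains, and Stokes' theorem.

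With some further work, the same construction gives the second theorem of \cite{BGZ}. A group is \emph{K\"ahler} if it is the fundamental group of a closed K\"ahler manifold.

\begin{theorem}\label{thm:kahler}
Let $\Gamma$ be an infinite K\"ahler group that is hyperbolic relative to a collection $\cP$ of proper subgroups. If $(\Gamma,\cP)$ has a relatively geometric action on a $\CAT$ cube complex, then a finite-index subgroup of $\Gamma$ is the fundamental group of a closed hyperbolic surface.
\end{theorem}

In \cite[Theorem 1.3]{BGZ} the members of $\cP$ are assumed to be residually finite, which we do not need. Theorem~\ref{thm:kahler} is not used in the proof of Theorem~\ref{thm:lattice}.

The analytic ideas have a long history. Pluriharmonic functions were attached to codimension-one subgroups by Delzant--Gromov \cite{DG} and Napier--Ramachandran \cite{NR}, and to half-spaces by Delzant--Py \cite{DP}, whose factorization theorem concerns locally finite complexes. Biswas--Mj--Seshadri \cite[\S2]{BMS} remark that the results of \cite{DG} have relatively hyperbolic analogues. The closest precedent for our proof of Theorem~\ref{thm:lattice} is in Carron--Pedon \cite[\S5]{CP}. They restrict a finite-energy pluriharmonic function to complex discs to show that certain complex hyperbolic manifolds have one end, in the spirit of Kohn--Rossi \cite{KR}. Our contribution is to reach that situation directly from the cube complex. An affine barrier controls the boundary values, so that no analysis in the cusps is needed.

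As an application, residual finiteness can also be removed from \cite[Corollary 1.4]{BGZ}.

\begin{corollary}
Let $A$ and $B$ be infinite finitely generated groups, with $A$ not virtually free. Then no $C'(\frac16)$ quotient of $A*B$ by finitely many relators is K\"ahler.
\end{corollary}

\begin{proof}
Such a quotient contains $A$ and $B$, is hyperbolic relative to them, and acts relatively geometrically \cite{EN}. In particular $A$ has infinite index and is not virtually free, so the quotient is not virtually a surface group. Apply Theorem~\ref{thm:kahler}.
\end{proof}

\noindent\textbf{Outline:} Section~\ref{sec:actions} finds the required half-space. Section~\ref{sec:lattices} constructs the pluriharmonic function and proves Theorem~\ref{thm:lattice}. Section~\ref{sec:kahler} proves Theorem~\ref{thm:kahler}.

\section{Actions on $\CAT$ cube complexes}\label{sec:actions}

\begin{definition}[\cite{EG1}]\label{def:rg}
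An action of $(\Gamma,\cP)$ on a $\CAT$ cube complex $X$ is \emph{relatively geometric} if
\begin{enumerate}
\item it is cocompact;
\item every $P\in\cP$ fixes a point of $X$; and
\item every infinite cell stabilizer has finite index in a conjugate of some $P\in\cP$.
\end{enumerate}
\end{definition}

Fix such an action. By (1) there are finitely many orbits of cubes, so $\dim X<\infty$. A group that fixes a point preserves a cube, so it has a finite-index subgroup that fixes a vertex. We regard a \emph{half-space} $\fh$ as the set of vertices on one side of a hyperplane, and write $\fh^*$ for the other side. The edge-path distance $d_X(v,w)$ is the number of hyperplanes separating $v$ from $w$, half-spaces are $d_X$--convex, and at most $\dim X$ hyperplanes cross pairwise \cite{Sageev}.

We use the cusp-uniform description of relative hyperbolicity \cite{Bowditch,Hruska}. The group $\Gamma$ acts properly by isometries on a proper $\delta$--hyperbolic geodesic space $(Y,d)$. It preserves a locally finite family of disjoint, uniformly quasi-convex open horoballs, and acts cocompactly on their complement $Y_0$. The horoball stabilizers are the conjugates of the infinite members of $\cP$, and the stabilizers of two distinct horoballs have finite intersection. For a lattice in $\PU(n,1)$ we take $Y$ to be complex hyperbolic space \cite{GR}.

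For $A\subset Y$, let $\Lambda(A)$ be the set of its accumulation points in $\partial Y$. This set is unchanged if $A$ is replaced by a bounded neighborhood, and it is all of $\partial Y$ if $A$ is a $\Gamma$--orbit. We assume that $\partial Y$ is infinite, so that $\Gamma$ is infinite and horoball stabilizers have infinite index.

\subsection{A cover of $Y$ indexed by vertices}
Assign a closed set $D_v\subset Y$ to each vertex $v$, equivariantly, as follows. If $\Stab(v)$ is infinite, then by (3) it preserves a unique horoball, and $D_v$ is the closure of that horoball. Otherwise $D_v$ is a $\Stab(v)$--orbit in $Y_0$. By (2), every horoball occurs.

There are finitely many orbits of edges, and $Y_0$ is cocompact. We can therefore choose $R$ so that the closed $R$--neighborhoods $C_v$ of the sets $D_v$ cover $Y$, and $C_v\cap C_w\neq\emptyset$ whenever $v$ and $w$ are adjacent. The sets $C_v$ are $Q$--quasi-convex for a uniform $Q$. Since $\Stab(v)$ has finite index in $\Stab(D_v)$, the cover is \emph{locally finite}: a bounded set meets $C_v$ for only finitely many $v$.

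The next two lemmas are versions of known results of Charney--Crisp \cite[Theorem 5.1]{CC} and Einstein--Groves--Ng \cite{EGN}. We prove them directly.

\begin{lemma}\label{lem:lipschitz}
There is $L$ such that $d_X(v,w)\leq L(d(x,y)+1)$ whenever $x\in C_v$ and $y\in C_w$.
\end{lemma}

\begin{proof}
By subdividing $[x,y]$, it suffices to bound $d_X(v,w)$ when $d(x,y)\leq 1$. Then some point of $Y_0$ is within $2R+1$ of both $D_v$ and $D_w$. This is clear if $D_v=D_w$, and otherwise every path from $D_v$ to $D_w$ meets $Y_0$. Translate this point into a fixed compact set. Local finiteness then leaves finitely many possibilities for $(v,w)$.
\end{proof}

\subsection{Half-spaces}
For a half-space $\fh$, put $A_\fh=\bigcup_{v\in\fh}C_v$.

\begin{lemma}\label{lem:qc}
The sets $A_\fh$ are uniformly quasi-convex.
\end{lemma}

\begin{proof}
We follow the usual proof of the Morse lemma \cite[III.H.1.7]{BH}. Given $x,y\in A_\fh$, take a $d_X$--geodesic $v_0,\dots,v_m$ in $\fh$ with $x\in C_{v_0}$ and $y\in C_{v_m}$. Put $x_0=x$ and $x_{m+1}=y$, and choose $x_i\in C_{v_{i-1}}\cap C_{v_i}$ for $1\leq i\leq m$. Let $\sigma$ be the concatenation of the segments $\sigma_i=[x_i,x_{i+1}]$. Each $\sigma_i$ lies within $Q$ of $C_{v_i}$. It therefore suffices to bound $r=\max_{z\in[x,y]}d(z,\sigma)$.

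Let $z$ attain this maximum. Move a distance $2r$ from $z$ towards $x$ to reach $x'\in[x,y]$, and choose $p\in\sigma$ within $r$ of $x'$. If $x$ is reached first, take $x'=p=x$. Define $y'$ and $q$ likewise on the other side. Then $d(p,q)\leq 6r$. If $p\in\sigma_i$ and $q\in\sigma_j$, Lemma~\ref{lem:lipschitz} gives $|i-j|\leq L(6r+2Q+1)$.

The path that runs from $x'$ to $p$, along $\sigma$ to $q$, and then to $y'$ has at most $|i-j|+3$ geodesic pieces. It stays at distance at least $r$ from $z\in[x',y']$. Bisecting this path repeatedly and using $\delta$--slim triangles, we get
\[
r\leq\delta\bigl(1+\log_2(L(6r+2Q+1)+3)\bigr),
\]
which bounds $r$.
\end{proof}

\begin{proposition}\label{prop:halfspace}
There is a half-space $\fh$ with infinite orbit such that $\Lambda(A_\fh)\neq\partial Y$ and $\Lambda(A_{\fh^*})\neq\partial Y$.
\end{proposition}

\begin{proof}
If $X$ were bounded, then $\Gamma$ would fix a point, and a finite-index subgroup would fix a vertex, contrary to (3). So there are vertices $v,w$ separated by arbitrarily many hyperplanes. Two half-spaces that contain $v$ but not $w$ are nested unless their hyperplanes cross. By Ramsey's theorem there are arbitrarily long nested chains of half-spaces. There are finitely many orbits of half-spaces, so $g\fh\subsetneq\fh$ for some $\fh$ and some $g\in\Gamma$. In particular the orbit of $\fh$ is infinite.

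For $v\notin\fh$, the hyperplanes bounding $\fh,g^{-1}\fh,\dots,g^{-k}\fh$ all separate $g^{-k}v$ from $\fh$. By Lemma~\ref{lem:lipschitz}, $d(g^{-k}x,A_\fh)\to\infty$ for $x\in C_v$, and hence for every $x\in Y$. Take $x$ on a bi-infinite geodesic $\ell$. If $\Lambda(A_\fh)$ were all of $\partial Y$, then by Lemma~\ref{lem:qc} all the geodesics $g^{-k}\ell$ would lie in one bounded neighborhood of $A_\fh$, a contradiction. The same argument applies to $\fh^*$, because $g^{-1}\fh^*\subsetneq\fh^*$.
\end{proof}

From now on we fix this half-space $\fh$ and put $H=\Stab(\fh)$. The subgroup $H$ has infinite index, and it preserves both $A_\fh$ and $A_{\fh^*}$.

\section{Relatively geometric actions: lattices in $\PU(n,1)$}\label{sec:lattices}

\subsection{From a half-space to a pluriharmonic function}
The two lemmas in this subsection are used for both theorems.

\begin{lemma}\label{lem:chi}
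Let $\Gamma$ act properly by isometries on a Riemannian manifold $Z$. Let $(\rho_v)$ be a locally finite, locally Lipschitz partition of unity on $Z$, indexed by the vertices of $X$, with $\rho_{\gamma v}=\rho_v\circ\gamma^{-1}$. Suppose that every $\rho_v$ is locally constant outside $\Gamma K$, where $K$ is compact. Then
\[
\chi=\sum_{v\in\fh}\rho_v
\]
is $H$--invariant and locally constant outside an $H$--cocompact set.
\end{lemma}

\begin{proof}
Invariance is clear. Let $K'$ be a compact neighborhood of $K$, and let $V$ be the finite set of vertices $v$ with $\rho_v|_{K'}\not\equiv0$. If $\chi$ is not constant on $\gamma K'$, then $\gamma^{-1}\fh$ separates two vertices of $V$. Only finitely many half-spaces do so, and hence $\gamma$ lies in one of finitely many cosets $H\gamma_i$. Thus $\chi$ is locally constant outside $\bigcup_i H\gamma_iK$.
\end{proof}

The next lemma goes back to Gromov \cite{Gromov} and Li \cite{Li}. We write $\|\cdot\|$ for the $L^2$ norm.

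\begin{lemma}\label{lem:plh}
Let $(N,\omega)$ be a complete, connected, non-compact K\"ahler manifold, and let $\chi\colon N\to[0,1]$ be locally Lipschitz with $d\chi$ compactly supported. Exhaust $N$ by relatively compact smooth domains $N_k$. Let $u_k$ be the continuous function that is harmonic on $N_k$ and equal to $\chi$ elsewhere. Then $0\leq u_k\leq 1$ and $\|du_k\|\leq\|d\chi\|$, and a subsequence of $(u_k)$ converges locally uniformly to a pluriharmonic function $u$.
\end{lemma}

\begin{proof}
The two bounds are the maximum principle and the Dirichlet principle. By interior elliptic estimates, a subsequence converges smoothly on compact sets to a harmonic function $u$ with $\|du\|<\infty$. If $m=\dim_\C N$ equals $1$, we are done.

Otherwise let $\alpha=i\partial\bar\partial u=d(i\bar\partial u)$. Since $u$ is harmonic, the real $(1,1)$--form $\alpha$ has trace zero. Hence $\alpha\wedge\alpha\wedge\omega^{m-2}=-c|\alpha|^2\omega^m$ for a constant $c>0$. Fix $p\in N$ and put $\varphi=\max(0,1-d(p,\cdot)/r)$, which has compact support by completeness. Apply Stokes' theorem to $\varphi^2\,i\bar\partial u\wedge\alpha\wedge\omega^{m-2}$. By the Cauchy--Schwarz inequality,
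\[
\|\varphi\alpha\|^2\leq \frac{c'}{r}\,\|du\|\,\|\varphi\alpha\|,
\]
where $c'$ depends only on $m$. Letting $r\to\infty$ gives $\alpha=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}
Suppose that $(\Gamma,\cP)$ acts relatively geometrically. Identify $Y$ with the unit ball $\B\subset\C^n$, so that $\partial Y$ is the unit sphere. Put
\[
f_v=\max\bigl(0,1-d(\cdot,C_v)\bigr),\qquad \rho_v=f_v\Big/\sum_w f_w .
\]
A point at distance more than $R+1$ from $Y_0$ lies in a horoball. Near that point, $f_v\equiv1$ if $D_v$ is the closure of this horoball, and $f_v\equiv0$ otherwise. So Lemma~\ref{lem:chi} applies. The resulting function $\chi$ vanishes outside the $1$--neighborhood of $A_\fh$, and $1-\chi$ vanishes outside the $1$--neighborhood of $A_{\fh^*}$.

By Selberg's lemma, $H$ has a torsion-free subgroup $H_0$ of finite index. The manifold $N=H_0\backslash\B$ has infinite volume, so it is non-compact. Apply Lemma~\ref{lem:plh} to $N$ and $\chi$, and lift $u_k$ and $u$ to $\B$. The preimage $\widetilde N_k$ of $N_k$ lies in a bounded neighborhood of an $H$--orbit, so
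\[
\Lambda(\widetilde N_k)\subset\Lambda(A_\fh)\cap\Lambda(A_{\fh^*}).
\]

\emph{Boundary values.} The open set $\Omega=\partial\B\smallsetminus\Lambda(A_\fh)$ is nonempty by Proposition~\ref{prop:halfspace}. We claim that $u(z)\to0$ as $z\to\xi$, for every $\xi\in\Omega$.

Choose unitary coordinates in which $\xi=(1,0,\dots,0)$, and put
\[
b(z)=\frac{1-\re z_1}{\varepsilon}.
\]
Take $\varepsilon>0$ so small that the cap $\{z\in\overline\B: b(z)\leq1\}$ misses both $\Lambda(A_\fh)$ and $\{\chi>0\}$. Then $\chi\leq b$ on $\B$. Being the real part of a holomorphic function, $b$ is harmonic for the complex hyperbolic metric.

The open set $W=\{u_k>b\}$ lies in the cap because $u_k\leq1$. It lies in $\widetilde N_k$ because $u_k=\chi$ elsewhere. The cap misses $\Lambda(\widetilde N_k)$, so $W$ is relatively compact in $\B$. As $u_k-b$ is harmonic on $W$ and zero on $\partial W$, the maximum principle shows that $W$ is empty. Hence $0\leq u\leq b$, which proves the claim.

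\emph{Slices.} Fix one such $\xi$ and its cap. Let $|t|<1$ and $\re t>1-\varepsilon$. The slice $\{z\in\B:z_1=t\}$ is a Euclidean ball of complex dimension $n-1\geq1$. Its boundary sphere lies in the cap, and hence in $\Omega$. The pluriharmonic function $u$ is harmonic on the slice, and it tends to $0$ at every point of the boundary. So it vanishes on the slice. The harmonic function $u\geq0$ thus has an interior zero, and therefore $u\equiv0$.

Now repeat both steps with $\fh^*$, $1-\chi$ and $1-u_k$ in place of $\fh$, $\chi$ and $u_k$. This gives $1-u\equiv0$, a contradiction. \qed

\section{Relatively geometric actions: the K\"ahler case}\label{sec:kahler}

Let $\Gamma=\pi_1(M)$ be as in Theorem~\ref{thm:kahler}, with $M$ a closed K\"ahler manifold, and let $Z$ be the universal cover of $M$. Finite covers of $M$ have even first Betti number, so $\Gamma$ is not virtually $\mathbb Z$. It is also infinite and not peripheral. Hence $\partial Y$ is infinite, and Section~\ref{sec:actions} applies. Write $\overline Y=Y\cup\partial Y$. We use the following standard fact.
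\begin{itemize}
\item[$(*)$] If $U\subset\overline Y$ is open and meets $\partial Y$, then $\overline Y\smallsetminus U$ has infinitely many pairwise disjoint $\Gamma$--translates.
\end{itemize}
Indeed, the fixed pairs of loxodromic elements are dense in $\partial Y\times\partial Y$ \cite{Tukia}. We may translate by the powers of a high power of a loxodromic element with both fixed points in $U$.

Put $N=H\backslash Z$, which is non-compact. Fix $\rho\in C_c^\infty(Z)$ with $\rho\geq0$ and $\sum_{\gamma\in\Gamma}\rho\circ\gamma=1$.

\subsection{A Poincar\'e inequality}
The following inequality replaces the barrier $b$. Non-amenability of $\Gamma/H$ plays the same role in \cite{DG,DP}, and the passage from it to the inequality is a version of a theorem of Brooks \cite{Brooks}.

\begin{lemma}\label{lem:poincare}
There is $\kappa$ such that $\|\varphi\|\leq\kappa\|d\varphi\|$ for all $\varphi\in C_c^\infty(N)$.
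\end{lemma}

\begin{proof}
Suppose that $\|\varphi_j\|=1$ and $\|d\varphi_j\|\to0$. Lift $\varphi_j$ to $Z$, and define probability measures on $\Gamma/H$ by
\[
\mu_j(\gamma H)=\int_Z(\rho\circ\gamma)\,\varphi_j^2 .
\]
For $g\in\Gamma$, the function $\rho\circ g-\rho$ has compact support and integral zero. It is therefore the divergence of a compactly supported vector field $V_g$. Integrating by parts,
\[
\sum_{\gamma H}|\mu_j(g\gamma H)-\mu_j(\gamma H)|\leq
\sup_Z\Bigl(\sum_{\gamma\in\Gamma}|V_g|\circ\gamma\Bigr)\int_N|d(\varphi_j^2)|\longrightarrow0 .
\]
A weak-$*$ limit point of $(\mu_j)$ is thus a $\Gamma$--invariant mean on $\Gamma/H\cong\Gamma\fh$. We show that no such mean exists.

Choose open sets $U_1,U_2\subset\overline Y$ that meet $\partial Y$ and have disjoint closures. For each $\fk\in\Gamma\fh$ the set $A_\fk\cap A_{\fk^*}$ is nonempty. Let $T_i$ be the set of $\fk\in\Gamma\fh$ for which it misses $U_i$. By $(*)$, $T_i$ has infinitely many pairwise disjoint translates, so it has mean zero.

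Every geodesic segment from $U_1$ to $U_2$ meets a fixed bounded set. So if $\fk\notin T_1\cup T_2$, then by Lemma~\ref{lem:qc} both $A_\fk$ and $A_{\fk^*}$ meet a bounded set that does not depend on $\fk$. By local finiteness, $\fk$ then separates two vertices of a fixed finite set. Hence the complement of $T_1\cup T_2$ is finite. It has mean zero because the orbit $\Gamma\fh$ is infinite. The total mass is therefore zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kahler}}
Fix a vertex $v_0$ and a point $o\in C_{v_0}$, and put $\rho_v=\sum_{\gamma v_0=v}\rho\circ\gamma^{-1}$. Lemmas~\ref{lem:chi} and~\ref{lem:plh} give $\chi$, $u_k$ and a pluriharmonic function $u\colon N\to[0,1]$.

\emph{Decay.} Lemma~\ref{lem:poincare} extends by density to compactly supported $W^{1,2}$ functions, so $\|u_k-\chi\|\leq2\kappa\|d\chi\|$. Hence $u-\chi\in L^2(N)$. This function is harmonic outside a compact set. Since $N$ covers the closed manifold $M$, the mean value inequality holds on $N$ with uniform constants. It follows that $u-\chi$ tends to $0$ at infinity in $N$.

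Lift $u$ and $\chi$ to $Z$. Let $\pi\colon Z\to\Gamma o$ be an equivariant map that sends a relatively compact fundamental domain to $o$. Say that a subset of $Z$ is \emph{near} $A\subset Y$ if its image under $\pi$ lies in a bounded neighborhood of $A$. The set $\{\chi>0\}$ is near $A_\fh$, the set $\{\chi<1\}$ is near $A_{\fh^*}$, and every $H$--cocompact set is near both. So for every $\varepsilon>0$,
\[
\{u\geq\varepsilon\}\text{ is near }A_\fh,\qquad \{u\leq1-\varepsilon\}\text{ is near }A_{\fh^*}.
\]
By Proposition~\ref{prop:halfspace}, $Z$ is near neither set. Thus $u$ is non-constant, and so $0<u<1$.

\emph{Compact fibers.} As in \cite{DG,DP}, we compare $u$ with a second function. By $(*)$ and Proposition~\ref{prop:halfspace}, there is $g\in\Gamma$ with $\Lambda(A_\fh)\cap g\Lambda(A_\fh)=\emptyset$. Put $u'=u\circ g^{-1}$. For $\varepsilon>0$, the closed set
\[
K_\varepsilon=\{u\geq\varepsilon\}\cap\{u'\geq\varepsilon\}
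\]
is near both $A_\fh$ and $gA_\fh$. Its image under $\pi$ is therefore bounded, so $K_\varepsilon$ is compact.

Since $Z$ is simply connected, $u=\re F$ for a holomorphic function $F$. Let $E$ be a connected component of a fiber of $F$, let $z_0\in E$, and put $\varepsilon=\min(u(z_0),u'(z_0))>0$. As $u$ is constant on $E$, the closed set $\{z\in E:u'(z)\geq u'(z_0)\}$ lies in $K_\varepsilon$. So the pluriharmonic function $u'$ attains a maximum on the connected analytic set $E$, and is therefore constant on $E$. Thus $E\subset K_\varepsilon$, and $E$ is compact.

\emph{The surface.} We apply Stein factorization \cite{Stein,Cartan} in the following form. Let $F$ be a non-constant holomorphic function on a connected complex manifold $Z$, and suppose that all components of all its fibers are compact. Then the space $S$ of these components is a Riemann surface, the quotient map $q\colon Z\to S$ is proper and holomorphic, and $q_*\mathcal O_Z=\mathcal O_S$.

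The function $F$ is constant on every compact connected analytic set. The fibers of $q$ are therefore the maximal such sets, and $\Gamma$ permutes them. So $\Gamma$ acts on $S$ by biholomorphisms. This action is proper and cocompact because $q$ is proper.

A lift of $q$ to the universal cover of $S$ is constant on the connected fibers of $q$. It descends to a section of that cover, so $S$ is simply connected. Since $F$ descends to a non-constant map from $S$ to the strip $\{0<\re<1\}$, the surface $S$ is the disc.

Hence $\Gamma$ maps with finite kernel onto a cocompact lattice in $\PSL_2(\R)$. A finite-index subgroup of $\Gamma$ is then a central extension of a closed orientable hyperbolic surface group by a finite abelian group $J$. This extension splits over any subgroup whose index is a multiple of $|J|$, because restriction multiplies the class in $H^2(\,\cdot\,;J)\cong J$ by the index. So $\Gamma$ is virtually a closed hyperbolic surface group. \qed

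\end{document}
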